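\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\epsilon}

\title{Work-Optimal Parallel Algorithms for\\ Hopsets and Approximate Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that shortest paths in undirected graphs can be approximated in
parallel with only a constant factor more work than it takes to read the
input. For all fixed $\eps,\delta>0$ we give Las Vegas algorithms with $O(m)$
expected work and $O(n^\delta)$ expected depth that compute:
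\begin{itemize}
\item A $(1+\eps)$-approximate shortest path tree, with no dependence on the
range of the edge weights. This gives optimal speedup on up to $m^{1-\delta}$
processors.
\item For polynomially bounded weights, a hopset of expected size $O(n)$ with
which all distances are approximated within $1+\eps$ by paths of
$O(n^\delta)$ edges.
\end{itemize}
On sparse graphs, previous algorithms of polynomially sublinear depth lose
polylogarithmic factors in work. Our algorithms run exponential start time
clustering at random scales, and each vertex takes part in a constant expected
number of clusterings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Low diameter decompositions are a basic tool for breaking up the long chains
of dependencies in distance computations. They go back to
Awerbuch~\cite{Awe85}, and in probabilistic form they underlie the tree
embeddings of Bartal~\cite{Bar96}. Miller, Peng and Xu~\cite{MPX13} showed
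that a single breadth first search with exponentially distributed start times
produces such a decomposition. One decomposition therefore costs no more work
than reading the graph.

Parallel shortest path algorithms have been less economical. Sequentially,
undirected shortest paths take $O(m)$ time, by breadth first search for unit
weights and by Thorup's algorithm~\cite{Tho99} for integer weights. A parallel
algorithm with work $mL$ needs about $L$ processors just to catch up with
these. Miller, Peng, Vladu and Xu~\cite{MPVX15} argued that this overhead is
the quantity to minimize, since with a realistic number of processors any
small polynomial depth is good enough. Using exponential start time
clustering, they obtained linear work for spanners, and the first
polylogarithmic overhead for $(1+\eps)$-approximate shortest paths.
Li~\cite{Li20} and Andoni, Stein and Zhong~\cite{ASZ20} later made the depth
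polylogarithmic as well, but a polylogarithmic overhead in work remained. To
our knowledge no $(1+\eps)$-approximation with $O(m)$ work and depth
$O(n^{0.99})$ was known, even for unweighted graphs of bounded degree.

In this paper we remove the overhead, at every polynomial depth.

\begin{theorem}
\label{thm:mainSSSP}
Fix $\eps,\delta\in(0,1)$. There is a randomized parallel algorithm that,
given a connected undirected graph $G$ with positive edge weights and a vertex
$s$, returns a spanning tree $T$ of $G$ and labels $\phi$ such that
\[
\dist_T(s,v)\le\phi(v)\le(1+\eps)\dist_G(s,v)\qquad\text{for every vertex }v.
\]
The output is always correct. The expected work is $O(m)$ and the expected
depth is $O(n^\delta)$, independently of the ratio between the edge weights.
\end{theorem}

On $p\le m^{1-\delta}$ processors the expected running time is thus $O(m/p)$,
which is optimal. The algorithm is based on a new construction of hopsets,
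which are sets of extra edges that allow distances to be approximated by paths
with few edges.

\begin{theorem}
\label{thm:mainHopset}
Let $k\ge2$ be an integer and $\eps\in(0,1)$. Given a connected undirected
graph with polynomially bounded positive integer weights, one can construct an
$(\eps,h)$-hopset with $h=O(kn^{1/k}/\eps)$. Its expected size is
$(k/\eps)^{O(k)}n$, the expected work is $(k/\eps)^{O(k)}m$, and the depth is
$O(n^{1/k}k^3\eps^{-2}\log^3n)$.
\end{theorem}

For constant $k$ and $\eps$ the work is linear, where~\cite{MPVX15} needs
$m\log^{O(k)}n$. We may also let $k$ grow. For constant $\eps$, work
$O(m\log n)$ gives hop count $n^{O(\log\log\log n/\log\log n)}$. We are not
aware of an earlier construction with $n^{o(1)}$ hops in $m\poly\log n$ time,
even a sequential one.

The construction has two ingredients. The first concerns a single clustering.
Say that a cluster \emph{captures} a vertex $v$ if it contains the whole ball
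of radius $R$ around its center, while $v$ is within distance $\eps R$ of that
center. A path through $v$ can then be rerouted through the center, which
advances it by $\Omega(R)$ in a few hops at an extra cost of $O(\eps R)$. At a
fixed scale $R$, capture can be very unlikely. But if $\log R$ is drawn from an
interval of length $\delta\log n$, then every vertex of every graph is captured
with constant probability. The reason is that the balls around $v$ can grow by
a total factor of only $n$.

Repeating this $O(\log n)$ times would capture all vertices, but we cannot
afford a logarithmic factor. The second ingredient is that captured vertices
may be \emph{deleted}, provided that later clusterings use smaller scales.
Deletion cuts shortest paths into fragments, and the detours made in a short
fragment can be much longer than the fragment. We charge them to the larger
jump that created the fragment. Each round of deletions must work with a
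narrower range of scales, so its capture probability is lower. The graph
shrinks quickly enough to pay for the additional repetitions.

Section~\ref{sec:background} fixes the model and discusses earlier work.
Section~\ref{sec:cover} shows how to capture every vertex in linear work, and
Section~\ref{sec:hopset} builds hopsets from this routine.
Section~\ref{sec:sssp} extracts shortest path trees, and
Appendix~\ref{sec:weights} removes the bound on the weights.

The constant in our work bound is exponential in $1/\delta$, so the method
does not reach polylogarithmic depth with nearly linear work. It would be
interesting to make this dependence polynomial, and to decide whether $O(m)$
work is compatible with depth $n^{o(1)}$.

\section{Background and Related Works}
\label{sec:background}

The input is a connected undirected graph $G=(V,E,w)$ with $n$ vertices and
$m\ge n-1$ edges. Intermediate graphs may be disconnected and may have
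parallel edges. We write $B_G(v,r)=\{u:\dist_G(u,v)\le r\}$, and drop the
subscript when the graph is clear. Logarithms are in base $2$.

We measure work and depth on a randomized CRCW PRAM with $O(\log n)$-bit
words, in which an arbitrary one of several concurrent writes succeeds. In
Theorem~\ref{thm:mainSSSP} the weights are floating point numbers whose
mantissa and exponent each fit in a word, so their ratio can be exponential in
$n$. Everywhere except Appendix~\ref{sec:weights}, weights are positive
integers bounded by $n^{O(1)}$. We assume $(k/\eps)^k\le n^{O(1)}$, which only
serves to keep all numbers within $O(1)$ words.

We use prefix sums, Euler tours and tree contraction, each of which takes
linear work and $O(\log n)$ depth~\cite{JaJ92}. In particular, within these
bounds we can root every tree of a forest at a chosen vertex and find the sum
or maximum of the weights on every root path. We also use radix sort: for any
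integer $K\ge1$, we can sort $x$ polynomially bounded integers in
$O(K(x+n^{1/K}))$ work and $O(K(n^{1/K}+\log n))$ depth. This is how we build
adjacency arrays and group records by vertex or by tree.

\subsection{Exponential Start Time Clustering}

All of our distance computations in graphs use the following bucketed version
of breadth first search. Appendix~\ref{sec:proofs} gives the routine
implementation, together with that of the sort.

\begin{lemma}
\label{lem:search}
Consider a graph with $M\le n^{O(1)}$ vertices and edges in total, positive
integer lengths $\ell$, and start times
$\sigma(u)\in\{0,\dots,D\}\cup\{\infty\}$. Let
$t(v)=\min_u\{\sigma(u)+\dist(u,v)\}$. In $O(M+D^2)$ work and
$O(D^2+D\log n)$ depth we can find all $v$ with $t(v)\le D$, their values
$t(v)$, and a rooted forest spanning them. Each root $c$ has $t(c)=\sigma(c)$,
and each other vertex $v$, with parent $u$, has $t(v)=t(u)+\ell(u,v)$.
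\end{lemma}

If $v$ lies in the tree rooted at $c$, then the tree path from $c$ to $v$ has
length $t(v)-\sigma(c)\le\dist(c,v)$. Hence this path is a shortest path, and
$c$ attains the minimum that defines $t(v)$.

Algorithm~\ref{alg:cluster} is the clustering of~\cite{MPX13}, with the
exponential distribution replaced by a truncated geometric one.

\begin{algorithm}[ht]
\caption{\textsc{Cluster}$(G,R)$}
\label{alg:cluster}
\underline{Input:} A graph with at most $n$ vertices and positive integer
lengths, and an integer scale $R\ge1$.

\underline{Output:} A partition into clusters, each with a center and a
shortest path tree.
\begin{algorithmic}[1]
\STATE Let $L=\lceil\log n\rceil+4$.
\STATE Each vertex $u$ flips a fair coin until it sees a tail or $L$ heads.
Let $Y_u$ be the number of heads.
\STATE Run Lemma~\ref{lem:search} with $\sigma(u)=R(L-Y_u)$ and $D=RL$.
\STATE Return the trees as clusters, with their roots as centers.
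\end{algorithmic}
\end{algorithm}

Every vertex $y$ is thus assigned to a center $u$ that minimizes
$\dist(u,y)-RY_u$. We have $\Pr[Y_u\ge x]\le2^{-x}$ for all real $x\ge0$, with
equality when $x\le L$ is an integer.

It is known that this kind of clustering behaves better at a typical scale
than at the worst one. Haeupler and Wajc~\cite{HW16} and Czumaj and
Davies~\cite{CD21} used a random scale to bound the expected distance from a
vertex to its center, in order to speed up broadcast in radio networks. Kyng,
Probst Gutenberg and Rieder~\cite{KPR25} used an average over scales to obtain
optimal tree embeddings. These arguments telescope the growth of balls, as
in~\cite{FRT04,MN07}, and so does Lemma~\ref{lem:randomScale} below. They
control distances up to a constant or logarithmic factor. To obtain $1+\eps$ we
need the center to be much closer to the vertex than the boundary of the
cluster is, and we need this for all vertices at once. Covers by balls of
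varying radii that remain sparse when enlarged also appear in sequential
constructions of additive spanners~\cite{BV16}.

\subsection{Hopsets and Shortest Paths}

Hopsets were formalized by Cohen~\cite{Coh00}.

\begin{definition}
An $(\eps,h)$-hopset of $G$ is a set $E'$ of weighted edges on $V$ such that:
\begin{enumerate}
\item The weight of each edge $uv\in E'$ is that of some $u$-$v$ walk in $G$.
\item For all $u,v\in V$ there is a $u$-$v$ path in $E\cup E'$ with at most
$h$ edges and weight at most $(1+\eps)\dist_G(u,v)$.
\end{enumerate}
\end{definition}

The definition in~\cite{MPVX15} asks for the second condition with probability
$1/2$ for each pair. The distinction matters here, because amplifying that
guarantee to all pairs by repetition costs a factor of $\log n$ in work.

\begin{figure}[ht]
\centering
\begin{tabular}{cccc}
Approximation & Work & Depth & Notes\\ \hline
exact & $O(m)$ & sequential & \cite{Tho99}\\
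exact & $m\poly\log n$ & $n^{1/2+o(1)}$ & \cite{CF23,RHM23}\\
$1+\eps$ & $\tilde O(m\sqrt n)$ & $\tilde O(\sqrt n)$ & \cite{KS97}\\
$1+\eps$ & $\tilde O(mn^\delta)$ & $\poly\log n$ & \cite{Coh00,EN19}\\
$1+\eps$ & $O(m\log^{3+\delta}n)$ &
  $\tilde O(n^{(4+\delta)/(4+2\delta)})$ & \cite{MPVX15}\\
$1+\eps$ & $m\log^{O(1/\delta)}n$ & $O(n^\delta)$ & \cite{MPVX15}\\
$1+\eps$ & $m\poly\log n$ & $\poly\log n$ & \cite{Li20,ASZ20,RGH22}\\
$1+\eps$ & $O(m)$ & $O(n^\delta)$ & new
\end{tabular}
\caption{Undirected shortest paths with polynomially bounded weights, for
constant $\eps$ and $\delta$. The notation $\tilde O$ hides polylogarithmic
factors.}
\label{fig:table}
\end{figure}

Figure~\ref{fig:table} summarizes earlier algorithms. Those
of~\cite{KS97,Coh00,EN19,MPVX15} are based on hopsets. Those
of~\cite{Li20,ASZ20,RGH22} instead solve a transshipment problem by continuous
optimization, and make polylogarithmically many passes over the edges. The
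exact algorithms of~\cite{CF23,RHM23} also apply to directed graphs, and their
depth was recently improved on non-sparse graphs~\cite{ABPS26}, again with
polylogarithmic overhead in work. From this literature we borrow the star
edges and the gradual reduction of the hop count in~\cite{Coh00,MPVX15}, and
the rounding of Klein and Subramanian~\cite{KS97}.

\section{Capturing All Vertices in Linear Work}
\label{sec:cover}

Throughout this section graphs have at most $n$ vertices and positive integer
lengths $\ell$. The accuracy parameter $\eta\le1/2$ is the reciprocal of an
integer.

\begin{definition}
A cluster of \textsc{Cluster}$(G,R)$ with center $c$ is \emph{full} if it
contains $B(c,R)$. A full cluster \emph{captures} the vertices of
$B(c,\eta R)$.
\end{definition}

A cluster $X$ with center $c$ is full exactly when every edge $uy$ with
$u\in X$ and $y\notin X$ satisfies $\dist(c,u)+\ell(u,y)>R$. So one pass over
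the edges identifies the full clusters and the captured vertices.

We bound the capture probability in terms of a smoothed ball size. For a fixed
vertex $v$, let
\[
Z(R)=\sum_{u}2^{-\dist(u,v)/R}.
\]
This function is nondecreasing in $R$ and takes values in $[1,n]$.

\begin{lemma}
\label{lem:oneScale}
\textsc{Cluster}$(G,R)$ captures $v$ with probability at least
$|B(v,\eta R)|/(64Z(R))$.
\end{lemma}

\begin{proof}
Write $Z=Z(R)$ and let $q=\lceil\log Z\rceil+1$. Then
$1/(4Z)\le2^{-q}\le1/(2Z)$ and $q+3\le L$. For $c\in B(v,\eta R)$, let $A_c$ be
the event that
\[
Y_c\ge q+3,\qquad\text{and}\qquad
Y_u<q+\dist(u,v)/R\quad\text{for all }u\ne c.
\]
By a union bound, the second condition fails with probability at most
$2^{-q}Z\le1/2$. It is independent of the first condition, so
$\Pr[A_c]\ge2^{-q-4}\ge1/(64Z)$. The events $A_c$ are disjoint, because on
$A_c$ every other $c'\in B(v,\eta R)$ has $Y_{c'}<q+1$.

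Suppose that $A_c$ occurs, and let $y\in B(c,R)$. Then $\dist(v,y)\le2R$, so
for every $u\neq c$ in the component of $v$,
\[
\dist(u,y)-RY_u>\dist(u,y)-\dist(u,v)-qR\ge-(q+2)R\ge\dist(c,y)-RY_c.
\]
Hence $y$ is assigned to $c$. The cluster of $c$ is therefore full, and it
captures $v$.
\end{proof}

The ratio in Lemma~\ref{lem:oneScale} can be polynomially small, but only at
scales where $Z$ grows quickly. There are few such scales.

\begin{lemma}
\label{lem:randomScale}
Let $a$ and $\rho$ be positive integers, and set $b=3a/\eta$ and
$z=\lceil2\log n/a\rceil$. If $i$ is uniform in $\{1,\dots,z\}$, then
\textsc{Cluster}$(G,\rho b^i)$ captures any given vertex $v$ with probability
at least $2^{-a-8}$.
\end{lemma}

\begin{proof}
Let $R_i=\rho b^i$. The ratios $Z(R_i)/Z(R_{i-1})$ for $1\le i\le z$ are all at
least $1$, and their product is at most $n$. So at most $\log n/a\le z/2$ of
them exceed $2^a$.

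Consider an index $i$ with $Z(R_i)\le2^aZ(R_{i-1})$. Since $\eta(b-1)\ge a+1$,
any distance $d>\eta R_i$ satisfies
\[
2^{-d/R_{i-1}}=2^{-(b-1)d/R_i}\,2^{-d/R_i}\le2^{-a-1}\,2^{-d/R_i}.
\]
Splitting the sum $Z(R_{i-1})$ at distance $\eta R_i$ gives
\[
2^{-a}Z(R_i)\le Z(R_{i-1})\le|B(v,\eta R_i)|+2^{-a-1}Z(R_i).
\]
Thus $|B(v,\eta R_i)|\ge2^{-a-1}Z(R_i)$, and by Lemma~\ref{lem:oneScale} this
scale captures $v$ with probability at least $2^{-a-7}$. At least half of the
indices are of this kind.
\end{proof}

Lemma~\ref{lem:randomScale} uses up a range of scales of ratio $b^z$. Doubling
$a$ roughly halves the logarithm of this ratio, and roughly squares the
capture probability. We therefore proceed in phases in which $a$ doubles. The
ranges of all phases then fit into a total ratio of $n^{1/K}$, for any desired
$K$. Each phase is repeated often enough that the survivors can afford the
next phase.

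Formally, given integers $K,r\ge1$, let $a_0$ be the least integer with
\[
a_0\ge20\qquad\text{and}\qquad a_0\ge6K\log(6a_0/\eta).
\]
Then $a_0=O(K\log(K/\eta))$. Set
\[
a_j=2^ja_0,\qquad b_j=3a_j/\eta,\qquad z_j=\lceil2\log n/a_j\rceil,
\]
and let $J\ge0$ be the least index with $a_J>\log n$. The ranges are delimited
by $\rho_J=r$ and $\rho_j=\rho_{j+1}b_j^{z_j}$ for $j<J$. Pseudocode is given
in Algorithm~\ref{alg:cover}.

\begin{algorithm}[ht]
\caption{\textsc{Cover}$(G,r,K,\eta)$}
\label{alg:cover}
\underline{Input:} A graph with positive integer lengths, a minimum scale $r$,
and parameters $K,\eta$.

\underline{Output:} A collection $\mathcal T$ of rooted subtrees of $G$.
\begin{algorithmic}[1]
\STATE Let $G_0=G$ and $\mathcal T=\emptyset$.
\FOR{$j=0$ to $J-1$}
\STATE Perform $4^{a_j}$ independent trials in parallel. Each picks $i$
uniformly from $\{1,\dots,z_j\}$ and runs
\textsc{Cluster}$(G_j,\rho_{j+1}b_j^{\,i})$.
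\STATE Add the trees of all full clusters to $\mathcal T$.
\STATE Obtain $G_{j+1}$ from $G_j$ by deleting every vertex captured in some
trial.
\ENDFOR
\STATE In parallel for each vertex $v$ of $G_J$, add to $\mathcal T$ a
shortest path tree of $B_{G_J}(v,r)$ rooted at $v$. \label{ln:cleanup}
\RETURN $\mathcal T$.
\end{algorithmic}
\end{algorithm}

\begin{claim}
\label{claim:range}
All scales used by \textsc{Cover} lie between $r$ and $\rho_0\le rn^{1/K}$.
\end{claim}

\begin{proof}
For $j<J$ we have $a_j\le\log n$, and so $z_j\le3\log n/a_j$. Therefore
\[
\log\frac{\rho_0}{r}=\sum_{j<J}z_j\log b_j
\le\frac{3\log n}{a_0}\sum_{j\ge0}\frac{j+\log(3a_0/\eta)}{2^j}
=\frac{6\log n}{a_0}\log\frac{6a_0}{\eta}\le\frac{\log n}{K}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:cost}
Let $\Gamma=4^{a_0}+2=(K/\eta)^{O(K)}$ and $\Delta=r^2n^{2/K}\log^3n$. On a
graph with $m$ edges, \textsc{Cover} takes $O(\Gamma(n+m)+\Delta)$ expected
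work and $O(\Delta)$ depth. The expected total number of vertices in the trees
of $\mathcal T$ is at most $\Gamma n$.
\end{lemma}

\begin{proof}
We give each trial, and each search in Line~\ref{ln:cleanup}, its own copy of
the current graph. We first show that a vertex $v$ appears in at most $\Gamma$
copies in expectation. If $J=0$, there are at most $n<2^{a_0}$ copies. So
assume $J\ge1$.

Condition on $G_j$, where $j<J$, and suppose that it contains $v$. By
Lemma~\ref{lem:randomScale} and $a_j\ge20$, the probability that $v$ survives
phase $j$ is at most
\[
\left(1-2^{-a_j-8}\right)^{4^{a_j}}\le\exp\left(-2^{a_j-8}\right)\le2^{-6a_j}.
\]
Phase $j+1$, if there is one, makes $4^{a_{j+1}}=2^{4a_j}$ copies. Since
$2a_{J-1}>\log n$, the vertex $v$ reaches Line~\ref{ln:cleanup} with
probability at most $n^{-3}$, and that line makes at most $n$ copies. The
expected number of copies containing $v$ is thus at most
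\[
4^{a_0}+\sum_{j\ge0}2^{-2a_j}+n^{-2}\le\Gamma.
\]
Each copy puts $v$ in at most one tree, which bounds the size of $\mathcal T$.
Summing over $v$ with weights $1+\deg_G(v)$ shows that the copies have
expected total size $O(\Gamma(n+m))$.

All searches of one phase are carried out by a single call to
Lemma~\ref{lem:search} on the disjoint union of their copies, and likewise for
Line~\ref{ln:cleanup}. This makes $J+1=O(\log n)$ calls. By
Claim~\ref{claim:range}, each has $D=O(rn^{1/K}\log n)$. Making the copies,
flipping the coins, finding the captured vertices and deleting them takes
$O(\log^2 n)$ depth per phase, and expected work linear in the size of the
copies.
\end{proof}

For every tree in $\mathcal T$ and every non-root vertex $u$ in it, we define
a \emph{star edge} between $u$ and the root. Its length is the length of the
tree path. The trees were computed in different subgraphs of $G$, whose
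distances may be far from those of $G$. The next lemma shows that the star
edges nevertheless shortcut every long path, whatever the random choices were.

\begin{lemma}
\label{lem:shortcut}
Let $p$ be a path in $G$ with $\ell(p)>rn^{1/K}$. Then its endpoints are
joined by a walk, made of star edges and edges of $p$, that has length at most
$(1+12\eta)\ell(p)$ and at most $24\,\ell(p)/r$ edges.
\end{lemma}

\begin{proof}
We assign to each vertex $v$ a phase $j(v)$, a scale $R(v)$ and a center
$c(v)$. If $v$ was deleted, these come from any one cluster that captured it.
Otherwise $j(v)=J$, $R(v)=r$ and $c(v)=v$. In both cases, with distances
measured in $G_{j(v)}$:
\begin{itemize}
\item $\dist(c(v),v)\le\eta R(v)$, and
\item every vertex $u\ne c(v)$ in $B(c(v),R(v))$ has a star edge to $c(v)$ of
length $\dist(c(v),u)$.
\end{itemize}
The scales of phase $j<J$ lie in $(\rho_{j+1},\rho_j]$, and $\rho_J=r$. So
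$R(u)\le R(v)$ implies $j(u)\ge j(v)$.

We transform $p$ by a recursive procedure. A call receives a subpath $p'$ and
picks a vertex $v$ on it with the largest scale $R=R(v)$, which we call the
scale of the call. Every vertex of $p'$ has phase at least $j(v)$, so all of
$p'$ is present in the induced subgraph $G_{j(v)}$. Let $p'[x,y]$ consist of
the vertices within distance $R/2$ of $v$ along $p'$. As $\eta\le1/2$, both
$x$ and $y$ are within distance $R$ of $c(v)$ in $G_{j(v)}$. We replace
$p'[x,y]$ by the walk $x,c(v),y$. It has at most two star edges, and by the
triangle inequality its length is at most $\ell(p'[x,y])+2\eta R$.

If $p'[x,y]=p'$, the call is a \emph{leaf} and stops. Otherwise it keeps the
edge of $p'$ before $x$ and the edge after $y$, where these exist, and recurses
on the at most two subpaths beyond them.

A call that is not a leaf consumes $p'[x,y]$ and at least one kept edge. By
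the choice of $x$ and $y$, these have total length more than $R/2$. Different
calls consume disjoint sets of edges, so the scales of the non-leaf calls sum
to at most $2\ell(p)$. The first call is not a leaf, since a leaf has
$\ell(p')\le R\le rn^{1/K}$. Hence every leaf has a parent, whose scale is at
least as large, and each parent has at most two children. The scales of all
calls therefore sum to at most $6\ell(p)$.

It follows that the length increases by at most $2\eta\cdot6\ell(p)$. Every
scale is at least $r$, so there are at most $6\ell(p)/r$ calls, and each
contributes at most four edges.
\end{proof}

One call to \textsc{Cover} already gives near-additive spanners, in the sense
of Elkin and Peleg~\cite{EP04}, with linear size and linear work.

\begin{corollary}
Fix $\eps,\delta\in(0,1)$. Given a connected unweighted graph $G$, we can find
a subgraph $H$ of expected size $O(n)$ in $O(m)$ expected work and
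$O(n^\delta)$ depth such that, with high probability, all $u,v$ satisfy
$\dist_H(u,v)\le(1+\eps)\dist_G(u,v)+O(n^\delta)$.
\end{corollary}

\begin{proof}
By~\cite[Theorem~1.1]{MPVX15}, in $O(m)$ work and polylogarithmic depth we can
find a subgraph $H_0$ of expected size $O(n)$ that, with high probability,
preserves all distances within a factor $\alpha=O(\log n)$. Run \textsc{Cover}
with $\eta=1/\lceil13/\eps\rceil$, $K=\lceil3/\delta\rceil$ and
$r=\lceil24\alpha/\eta\rceil$, and add the edges of all its trees to $H_0$. The
size, work and depth follow from Lemma~\ref{lem:cost}.

A pair at distance $d\le rn^{1/K}$ has distance at most $\alpha d=O(n^\delta)$
in $H_0$. For a pair at a larger distance $d$, take the walk from
Lemma~\ref{lem:shortcut}. Replace its star edges by tree paths and its other
edges by paths in $H_0$. The result has length at most
$(1+12\eta)d+24\alpha d/r\le(1+\eps)d$.
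\end{proof}

\section{Hopsets}
\label{sec:hopset}

The walks of Lemma~\ref{lem:shortcut} use only $O(1)$ edges for every $r$
units of length. After adding the star edges we can therefore round all
lengths to a much coarser unit, and a search of the same depth then reaches
polynomially farther. Repeating this $O(k)$ times covers all distances.

Suppose that the weights are integers in $[1,n^C]$, for an integer constant
$C$. We use the parameters
\[
K=4k,\qquad \Lambda=\lceil n^{1/K}\rceil,\qquad S=(C+1)K,\qquad
\eta=\frac{1}{\lceil26S/\eps\rceil},\qquad r=\frac{24\Lambda}{\eta}.
\]
Stage $i$ measures lengths in units of $\Lambda^i$. That is, it gives an edge
of weight $w(e)$ the length
\[
\ell_i(e)=\left\lceil w(e)/\Lambda^i\right\rceil .
\]
Pseudocode is given in Algorithm~\ref{alg:hopset}.

\begin{algorithm}[ht]
\caption{\textsc{HopSet}$(G,k,\eps)$}
\label{alg:hopset}
\underline{Input:} A graph $G=(V,E,w)$ with integer weights in $[1,n^C]$.

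\underline{Output:} An $(\eps,2r\Lambda)$-hopset of $G$.
\begin{algorithmic}[1]
\STATE Let $E_0=E$.
\FOR{$i=0$ to $S-1$}
\STATE Let $\mathcal T_i=\textsc{Cover}((V,E_i,\ell_i),r,K,\eta)$.
\STATE Obtain $E_{i+1}$ by adding the star edges of $\mathcal T_i$ to $E_i$.
The weight $w$ of a star edge is the sum of the unrounded weights $w$ on its
tree path.
\ENDFOR
\RETURN $E_S\setminus E_0$.
\end{algorithmic}
\end{algorithm}

By induction, the weight of every edge of $E_i$ is that of a walk in $G$
between its endpoints. Let $d_i(u,v)$ be $\Lambda^i$ times the distance between
$u$ and $v$ in $(V,E_i,\ell_i)$. Since $w(e)\le\Lambda^i\ell_i(e)$, we have
$d_i(u,v)\ge\dist_G(u,v)$, with equality for $i=0$.

\begin{lemma}
\label{lem:level}
For all $u,v\in V$ there is an $i\in\{0,\dots,S\}$ such that
\[
d_i(u,v)\le(1+\eps)\dist_G(u,v)\qquad\text{and}\qquad
d_i(u,v)/\Lambda^i\le2r\Lambda.
\]
\end{lemma}

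\begin{proof}
Let $d=\dist_G(u,v)$, and let $i\ge0$ be the least index with
$d\le r\Lambda^{i+1}$. As $d\le n^{C+1}\le\Lambda^S$, we have $i\le S$.

Consider any $j<i$, and a shortest $u$-$v$ path $p$ in $(V,E_j,\ell_j)$. It has
\[
\ell_j(p)=d_j(u,v)/\Lambda^j\ge d/\Lambda^j>r\Lambda\ge rn^{1/K},
\]
so Lemma~\ref{lem:shortcut} applies and gives a walk in $E_{j+1}$. The weight
of each edge of this walk, star edge or not, is at most $\Lambda^j$ times its
length in that lemma. So the walk has weight at most $(1+12\eta)d_j(u,v)$.
Rounding its weights up to multiples of $\Lambda^{j+1}$ adds at most
\[
\Lambda^{j+1}\cdot\frac{24\,\ell_j(p)}{r}=\eta\,d_j(u,v).
\]
Hence $d_{j+1}(u,v)\le(1+13\eta)d_j(u,v)$. Multiplying these inequalities,
\[
d_i(u,v)\le(1+13\eta)^Sd\le e^{\eps/2}d\le(1+\eps)d\le2r\Lambda^{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainHopset}]
For a pair $u,v$, take $i$ from Lemma~\ref{lem:level} and a shortest $u$-$v$
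path in $(V,E_i,\ell_i)$. Its weight is at most $(1+\eps)\dist_G(u,v)$. Each of
its edges has length at least $1$, so it has at most
$2r\Lambda=48\Lambda^2/\eta=O(kn^{1/k}/\eps)$ edges.

In Lemma~\ref{lem:cost} we have $\Gamma=(k/\eps)^{O(k)}$ and
$\Delta=O(n^{1/k}k^2\eps^{-2}\log^3n)$. Whatever happened earlier, each stage
adds at most $\Gamma n$ edges in expectation. So the hopset has expected size
at most $S\Gamma n$, and each $E_i$ has expected size at most $m+S\Gamma n$.

Besides calling \textsc{Cover}, a stage computes the weights of root paths in
$\mathcal T_i$ and sorts the new edges into adjacency arrays. The total depth
is $O(S\Delta)$, and the total expected work is
\[
O\big(S(\Gamma+K)(m+S\Gamma n)+S\Delta\big).
\]
This is $(k/\eps)^{O(k)}m$, because $n=O(m)$, and $n^{1/k}\log^3n=O(n)$ for
$k\ge2$.
\end{proof}

\section{Shortest Path Trees}
\label{sec:sssp}

Running Bellman--Ford on the hopset would multiply the work by the hop count.
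Instead, Lemma~\ref{lem:level} lets us approximate all distances from $s$ with
$S+1$ bounded searches. It then remains to turn these estimates into a tree of
$G$. Expanding each star edge separately could take more than linear work, so
we expand all star edges of one tree at the same time. We maintain the
following invariant, named as in~\cite{RHM23}.

\begin{definition}
Let $\phi:V\to[0,\infty]$ satisfy $\phi(s)=0$. An edge $uv$ \emph{supports}
$v$ if $\phi(v)\ge\phi(u)+w(u,v)$. The labeling $\phi$ is \emph{tree-like} in
an edge set $F$ if every $v\ne s$ with a finite label is supported by an edge
of $F$.
\end{definition}

The pointwise minimum of tree-like labelings is tree-like. If $\phi$ is finite
and tree-like in $E$, choose one supporting edge for each $v\neq s$. Labels
strictly decrease along these edges, so they form a spanning tree $T$ rooted
at $s$, and $\dist_T(s,v)\le\phi(v)$ for all $v$.

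\begin{lemma}
\label{lem:unpack}
Given a finite labeling $\phi$ that is tree-like in $E_{i+1}$, we can compute
a labeling $\phi'\le\phi$ that is tree-like in $E_i$. If the trees of
$\mathcal T_i$ have $M$ vertices in total, this takes $O(K(n+M))$ work and
$O(K(\Lambda+\log n))$ depth.
\end{lemma}

\begin{proof}
Tree distances in this proof are taken with respect to $w$. For each
$T\in\mathcal T_i$, with root $c$, choose a vertex $y_T\in T$ that minimizes
$\phi(y)+\dist_T(y,c)$. We choose $y_T=c$ only if $c$ is the unique minimizer.
Define
\[
\psi_T(x)=\phi(y_T)+\dist_T(y_T,x)\quad\text{for }x\in T,
\qquad
\phi'(x)=\min\Big\{\phi(x),\ \min_{T\ni x}\psi_T(x)\Big\}.
\]
These are computed by rerooting each tree at $y_T$ and sorting the values by
vertex. Clearly $\phi'(s)=0$.

Let $x\ne s$. First suppose that $\phi'(x)=\psi_T(x)$ for some $T$ with
$y_T\ne x$. Let $u$ be the neighbor of $x$ on the tree path to $y_T$. Then
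$\phi'(u)\le\psi_T(u)=\phi'(x)-w(u,x)$, so the tree edge $ux\in E_i$ supports
$x$.

Now suppose that there is no such $T$. Since $\psi_T(y_T)=\phi(y_T)$, we have
$\phi'(x)=\phi(x)$. An edge $ux\in E_{i+1}$ that supports $x$ under $\phi$ then
also supports it under $\phi'$. It suffices to show that $ux$ is not a star
edge of a tree $T\in\mathcal T_i$. Assume that it is, and let $c$ be the root
of $T$.
\begin{itemize}
\item If $x=c$, then $\phi(c)\ge\phi(u)+\dist_T(u,c)$. So $c$ is not the unique
minimizer, $y_T\ne c$, and $\psi_T(c)\le\phi(c)$.
\item If $u=c$, then
$\phi(x)\ge\phi(c)+\dist_T(c,x)\ge\phi(y_T)+\dist_T(y_T,c)+\dist_T(c,x)$. So
$\psi_T(x)\le\phi(x)$, and $y_T\ne x$ because $\dist_T(c,x)>0$.
\end{itemize}
In both cases $y_T\ne x$ and $\psi_T(x)\le\phi(x)=\phi'(x)\le\psi_T(x)$, which
is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:integerSSSP}
In the setting of Theorem~\ref{thm:mainHopset}, and within the same bounds on
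work and depth, we can compute for a given source $s$ a labeling $\phi$ that is
tree-like in $E$ and satisfies $\phi(v)\le(1+\eps)\dist_G(s,v)$ for all $v$.
\end{theorem}

\begin{proof}
Run \textsc{HopSet}. For each $i\in\{0,\dots,S\}$, apply
Lemma~\ref{lem:search} to $(V,E_i,\ell_i)$ with $D=2r\Lambda$, start time $0$
at $s$, and start time $\infty$ elsewhere. Label each vertex that is reached by
$d_i(s,v)$, and every other vertex by $\infty$. This labeling is tree-like in
$E_i\subseteq E_S$, because $w(e)\le\Lambda^i\ell_i(e)$.

The minimum of these $S+1$ labelings is tree-like in $E_S$. By
Lemma~\ref{lem:level} it is at most $(1+\eps)\dist_G(s,v)$ at every $v$. We
finish by applying Lemma~\ref{lem:unpack} for $i=S-1,\dots,0$. The searches
and these applications take $O(SK(m+S\Gamma n)+S\Delta)$ expected work and
$O(S\Delta)$ depth.
\end{proof}

Taking a constant $k>1/\delta$ proves Theorem~\ref{thm:mainSSSP} for
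polynomially bounded integer weights. Lemma~\ref{lem:weights} in the appendix
reduces the general case to this one, and completes the proof.

\appendix

\section{Deferred Proofs}
\label{sec:proofs}

We first recall parallel counting sort. To sort $x$ records with keys in
$\{0,\dots,D\}$, cut them into $\lceil x/(D+1)\rceil$ blocks of at most $D+1$
records. One processor per block counts the keys of that block. A prefix sum
over all counters, ordered by key and then by block, tells each processor where
to write its records. The sort is stable, and takes $O(x+D)$ work and
$O(D+\log n)$ depth. Making $O(K)$ passes with $D=\lceil n^{1/K}\rceil$ gives
the radix sort of Section~\ref{sec:background}.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We simulate Dijkstra's algorithm in rounds $\tau=0,\dots,D$. A message
consists of a recipient, an arrival time, and possibly an edge. Initially each
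vertex $u$ with $\sigma(u)\le D$ is sent a message with time $\sigma(u)$ and no
edge.

In round $\tau$ we deliver the messages with time $\tau$. Each unsettled
recipient $v$ accepts one of them by a concurrent write, and is settled with
$t(v)=\tau$. The edge in the message becomes its parent edge, and if there is
no edge then $v$ becomes a root. Then $v$ sends a message with time
$\tau+\ell(e)$ across each incident edge $e$ for which this time is at most
$D$. All lengths are at least $1$, so by induction the vertices settled in
round $\tau$ are exactly those with $t(v)=\tau$.

The initial messages, and the messages created in each round, are sorted by
time into an array of their own. We keep the $D+1$ offsets produced by the
counting sort. The messages due in a round then form one interval in each of at
most $D+1$ arrays, and a prefix sum assigns processors to them. Another prefix
sum assigns processors to the edges of the newly settled vertices.

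Thus a round has depth $O(D+\log n)$. Its work is $O(D)$, plus a constant for
each message delivered and each edge scanned. Every vertex is settled at most
once, so there are $O(M)$ messages and edge scans in total.
\end{proof}

\section{Reduction to Polynomially Bounded Edge Weights}
\label{sec:weights}

The usual reduction~\cite{KS92,MPVX15} contracts the light edges at every
scale, and its implementation in~\cite{MPVX15} takes $O(m\log n)$ work. For a
single source it is enough to contract around that source, and this can be
done in linear work. We use the result of Pettie and Ramachandran~\cite{PR02}
that a minimum spanning tree can be found in $O(m)$ expected work and
$O(\log n)$ expected depth.

\begin{lemma}
\label{lem:weights}
Let $G$ have positive floating point weights. Finding a labeling
$\phi\le(1+\eps)\dist_G(s,\cdot)$ that is tree-like in $E$ reduces to one
instance of the same problem with error $\eps/4$. This instance is connected
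and has at most $3n$ vertices, at most $3m$ edges, and positive integer weights
bounded by $O((n/\eps)^3)$. The reduction takes $O(m)$ expected work and
$O(\log n)$ expected depth, apart from one sort to build adjacency arrays.
\end{lemma}

\begin{proof}
For $v\ne s$, let $\mu(v)$ be the largest weight on the path from $s$ to $v$
in a minimum spanning tree. Every $s$-$v$ path has an edge at least this heavy,
so
\[
\mu(v)\le\dist_G(s,v)\le n\mu(v).
\]
Let $N$ be the least power of two that is at least $8n/\eps$. We say that $v$
has \emph{class} $j$ if $N^j\le\mu(v)<N^{j+1}$, and that $s$ has class
$-\infty$.

For each integer $j$, we form a graph $H_j$ from $G$ as follows. Delete the
vertices of class at least $j+2$ and the edges of weight at least $N^{j+2}$.
Merge the vertices of class at most $j-2$ into a root, and drop the loops. Give
each remaining edge the weight $\lceil w(e)/N^{j-1}\rceil\le N^3$. The paths of
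the minimum spanning tree show that $H_j$ is connected.

A vertex appears as a non-root vertex of $H_j$ only if $j$ is within $1$ of
its class. An edge appears only if $j$ is within $1$ of the larger class of its
endpoints. So each vertex and edge can generate its at most three copies in
constant work. Our instance is the union of all the $H_j$, with their roots
identified to form the source. Let $\phi_j$ be the restriction to $H_j$ of a
solution to this instance. We set $\phi(s)=0$ and
\[
\phi(v)=\min_jN^{j-1}\big(2n+\phi_j(v)\big),
\]
where $j$ ranges over the three copies of $v$.

Let $v$ have class $j$, and let $d=\dist_G(s,v)$. Then $N^j\le d<N^{j+2}$. So
all edges of a shortest $s$-$v$ path have weight less than $N^{j+2}$, and all
its vertices have class at most $j+1$. The part of this path starting at its
last vertex of class at most $j-2$ is a path from the root in $H_j$. Its weight
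there is at most $d/N^{j-1}+n$. Therefore
\[
\phi(v)\le2nN^{j-1}+(1+\eps/4)\big(d+nN^{j-1}\big)
\le(1+\eps/4)d+\frac{4n}{N}d\le(1+\eps)d.
\]

It remains to check that $\phi$ is tree-like. Let $j$ now be the index that
attains the minimum for $v$, and let $uv$ be the edge of $G$ whose copy
supports $v$ under $\phi_j$. If $u$ is not merged into the root of $H_j$, then
\[
\phi(v)\ge N^{j-1}\big(2n+\phi_j(u)\big)+w(u,v)\ge\phi(u)+w(u,v).
\]
Otherwise $u$ has class at most $j-2$, and the previous paragraph gives
$\phi(u)\le2\dist_G(s,u)\le2nN^{j-1}$. In this case
$\phi(v)\ge2nN^{j-1}+w(u,v)\ge\phi(u)+w(u,v)$ as well.
\end{proof}

\end{document}
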